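# Global Reduced Phase Spaces and Canonical Quantization of Minisuperspace Models: Bianchi Type IX and the Rest of Class A

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the reduced phase space of every full (non-diagonal) vacuum Bianchi model of class A, and quantize it. The main case is type IX, the Mixmaster model, whose general solution is not known. We prove that the trace of the densitized triad has exactly one critical point on each type IX solution, and that this point is a non-degenerate maximum. The data at that instant provide global real-analytic canonical coordinates. They identify the space of diagonal solutions with the standard symplectic $\mathbb R^4$ minus three rays, and the reduced phase space of the full model with its quotient by $S_3$. No solution is left out. The space of diagonal solutions is neither a cotangent bundle nor a homogeneous space, so the method used for the soluble models cannot be applied to it. A holomorphic representation avoids this obstruction. For all six types we obtain an irreducible representation of a complete $*$-algebra of Dirac observables. In type IX the maximal volume of the universe becomes a positive self-adjoint operator with purely discrete spectrum.

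## I. Introduction

The non-perturbative canonical quantization program [1] requires a set of Dirac observables that distinguishes all classical solutions. These observables must then be represented on a space of states whose inner product is fixed by the reality conditions. Finding them is usually as hard as solving the field equations, and the program has therefore been tested mainly on soluble minisuperspaces.

Ashtekar, Tate and Uggla [2] completed it for a family of soluble diagonal models. Manojlović and Mena Marugán [3] did so for the full Bianchi types I and II. They used the constants in the general solution as analytic coordinates, recognized the reduced phase spaces as cotangent bundles (with some identifications), and applied group-theoretic quantization [4]. Their coordinates are analytic away from the locally rotationally symmetric solutions.

Type IX is the natural test of whether solubility is really needed. Its dynamics is chaotic [5], and it has been argued that chaotic constrained systems may lack differentiable Dirac observables and a reduced phase space [6]. Local first integrals were obtained in Ref. [7], and an approximate reduction near the singularity in Ref. [8]. Marolf [9] constructed a Hilbert space and observables within a WKB-type approximation.

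The work closest to ours is that of Major and Smolin [10]. Following a suggestion of Moncrief, they used the recollapse theorem of Lin and Wald [11] to label solutions by their data at maximal volume. They took the phase space to be the cotangent bundle over the shapes of positive scalar curvature. This description is not global. The zero section of that bundle corresponds to zero volume, so it represents no solution. The time-symmetric solutions are missing, since their scalar curvature vanishes at maximal volume, where the slice is tangent to the flow.

In this paper we replace the volume by the trace of the densitized triad, and obtain the following results.

**(A)** For each class A type, the reduced phase space is

$$\Gamma=\tilde\Gamma/G,\qquad \tilde\Gamma=\mathbb R^{2d}\setminus Y,\qquad \Omega=dP\wedge dq, \tag{1.1}$$

where $(q,P)$ are real-analytic coordinates. The finite group $G$ acts orthogonally, in the same way on $q$ and on $P$.

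| Type | $(n_1,n_2,n_3)$ | $d$ | $G$ | $Y$ |
|---|---|---|---|---|
| I | $(0,0,0)$ | 5 | trivial | $\{P=0\}$ |
| II | $(0,0,1)$ | 3 | trivial | empty |
| VI$_0$ | $(1,-1,0)$ | 2 | trivial | empty |
| VII$_0$ | $(1,1,0)$ | 2 | $\mathbb Z_2$ | a line in $\{P=0\}$ |
| VIII | $(1,1,-1)$ | 2 | $\mathbb Z_2$ | empty |
| IX | $(1,1,1)$ | 2 | $S_3$ | three closed rays from the origin in $\{P=0\}$ |

**(B)** In type IX, $\tilde\Gamma$ is not a cotangent bundle, and no Lie group acts transitively on it. Nor does $\Gamma$ become a cotangent bundle when the rotationally symmetric solutions are discarded.

**(C)** For every type, the square-integrable holomorphic functions on $\Gamma$ carry an irreducible representation of a complete algebra of Dirac observables. In type IX, the operators for the maximal volume and the maximal area have purely discrete positive spectra.

The new content lies in type IX. The other five rows of the table are much more elementary, and we include them so that one construction covers all of class A. The use of a global transversal surface to define observables is standard [12]. Our way of solving the scalar constraint along a one-parameter family of metrics is modeled on the conformal method [13], with a different family.

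The paper is organized as follows. Sec. II introduces the models. In Sec. III we prove the existence and uniqueness of the instant of maximal area in type IX. The symplectic structure of the space of solutions is found in Sec. IV, and its global properties in Sec. V. Sec. VI treats the other types. The quantization is carried out in Sec. VII, and Sec. VIII contains the conclusions.

## II. Class A Bianchi Models

The structure constants of a class A model can be written as $C^I{}_{JK}=\epsilon_{JKL}n^{LI}$, with $n={\rm diag}(n_1,n_2,n_3)$ given in the table. After solving the Gauss constraint, the phase space consists of a positive definite matrix $g_{IJ}$ and its momentum $\pi^{IJ}=v(K^{IJ}-Kg^{IJ})$. Here $v=(\det g)^{1/2}$, and $K_{IJ}$ is the extrinsic curvature. We choose units in which

$$\Omega=d\theta,\qquad \theta=\tfrac12\,\pi^{IJ}dg_{IJ}. \tag{2.1}$$

The vector constraints say that the matrix $\pi g n$ is symmetric. They generate the group Inn of inner automorphisms of the Lie algebra. With $\tau=g_{IJ}\pi^{IJ}$, the scalar constraint and the scalar curvature are

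$$\mathcal H=\frac1{2v}\Big(\pi^{IJ}\pi_{IJ}-\frac{\tau^2}2\Big)-\frac{vR}2=0,\qquad 2v^2R=({\rm tr}\,ng)^2-2\,{\rm tr}\,(ng)^2. \tag{2.2}$$

The flow of $\mathcal H$ is the evolution in proper time $t$.

We define $\Gamma$ as the set of maximal solutions modulo time translations and Inn. Thus only the transformations generated by the constraints count as gauge [14], which gives the same number of degrees of freedom as in Ref. [3]. In type IX we keep all solutions. In the other types we keep the expanding ones. As Sec. VI shows, this omits only their time reverses and static flat space.

For types VI$_0$, VII$_0$, VIII and IX the vector constraints reduce the problem to the diagonal case [15]. We review the argument, because we need the residual identifications.

First, $g$ can be diagonalized by Inn. For IX, Inn $=SO(3)$. For VIII, Inn $=SO_0(2,1)$, and one diagonalizes $g$ and the Lorentzian form $n$ simultaneously. For VI$_0$ and VII$_0$, a shift of the third basis vector removes $g_{13}$ and $g_{23}$, and a boost or a rotation then removes $g_{12}$.

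With $g={\rm diag}(a_1^2,a_2^2,a_3^2)$ and $a_i>0$, the vector constraints read $\pi^{ij}(n_ia_i^2-n_ja_j^2)=0$, with no sum. An off-diagonal $\pi^{ij}$ can therefore survive only if $n_i=n_j\ne0$ and $a_i=a_j$. It is then removed by an inner rotation that fixes $g$.

Next, set $p_i=a_i^2\pi^{ii}$. The group Inn preserves $v$ and acts on $ng$ and $\pi g$ by a common similarity. It therefore preserves the unordered triple of pairs $(n_ia_i^2,p_i)$. Hence equivalent diagonal data differ by a permutation of the axes that preserves $n$. Conversely, such permutations are realized by inner rotations through right angles. They form the group $G$ of the table.

Finally, diagonal data evolve into diagonal data, and $\theta$ is invariant and vanishes along the Inn-orbits in the constraint set. We conclude that, for these four types, $\Gamma=\tilde\Gamma/G$, where $\tilde\Gamma$ is the reduced phase space of the diagonal model.

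Let $P_i=p_i/a_i$, and define

$$Q(x)=x_1^2+x_2^2+x_3^2-2(x_1x_2+x_2x_3+x_3x_1),\qquad D=-Q(n_1a_1^2,n_2a_2^2,n_3a_3^2),\qquad U=\frac Dv .$$

The diagonal model is then described by

$$\theta=\sum_iP_i\,da_i,\qquad \mathcal H=\frac{Q(p)-D}{4v}. \tag{2.3}$$

Its Lagrangian is $-(a_1\dot a_2\dot a_3+a_2\dot a_3\dot a_1+a_3\dot a_1\dot a_2)+U/4$. Hamilton's equations are therefore equivalent to

$$P_1=-\frac{d}{dt}(a_2a_3),\qquad \dot P_1=-\dot a_2\dot a_3+\frac14\frac{\partial U}{\partial a_1}, \tag{2.4}$$

and their cyclic permutations. They give $\tau=\sum p_i=-2\dot v$. Since $U$ is homogeneous of degree one, they also give $\dot\tau=3Q(p)/4v+U/4$. On the constraint surface, then,

$$Q(p)=D,\qquad \dot\tau=U. \tag{2.5}$$

## III. Bianchi Type IX: Classical Solutions

From here to the end of Sec. V we take $n=(1,1,1)$. We will study the area function

$$\mathcal A=a_1a_2+a_2a_3+a_3a_1,$$

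which is the trace of the densitized triad. Define

$$F=P_1+P_2+P_3,\qquad Z=\frac\partial{\partial a_1}+\frac\partial{\partial a_2}+\frac\partial{\partial a_3},$$

where $Z$ acts at fixed $P_i$. From (2.4), $\dot{\mathcal A}=-F$, and

$$\ddot{\mathcal A}=Z\mathcal H=\dot a_1\dot a_2+\dot a_2\dot a_3+\dot a_3\dot a_1-\tfrac14ZU. \tag{3.1}$$

This identity holds at every point of the diagonal phase space, with $\dot a_i=\partial\mathcal H/\partial P_i$. The constraint has not been used.

Let us first prove that $ZU\ge3$. Differentiation gives

$$v^2\frac{\partial U}{\partial a_1}=a_2a_3(a_2^2-a_3^2)^2+v\,a_1(2a_2^2+2a_3^2-3a_1^2).$$

We add the cyclic permutations and use the identities

$$\sum_{\rm cyc}a_1(a_2^2+a_3^2)=6v+\sum_{\rm cyc}a_1(a_2-a_3)^2,\qquad \sum_i a_i^3=3v+\tfrac12(a_1+a_2+a_3)\sum_{\rm cyc}(a_2-a_3)^2 .$$

The result is

$$2v^2(ZU-3)=T_1+T_2+T_3,\qquad T_1=a_2a_3(a_2-a_3)^2(a_2+a_3-a_1)(2a_2+2a_3-a_1), \tag{3.2}$$

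with $T_2$ and $T_3$ obtained by cyclic permutation.

Order the scale factors so that $a_1\ge a_2\ge a_3$. Then $T_2,T_3\ge0$, while $T_1$ can be negative only if $a_2+a_3<a_1<2(a_2+a_3)$. In that case a comparison factor by factor gives

$$\begin{aligned}|T_1|&=a_2a_3(a_2-a_3)^2(a_1-a_2-a_3)(2a_2+2a_3-a_1)\\&\le a_1a_3(a_1-a_3)^2(a_1+a_3-a_2)(2a_1+2a_3-a_2)=T_2 .\end{aligned}$$

So $ZU\ge3$ for all positive $a_i$.

The quadratic form $x_1x_2+x_2x_3+x_3x_1$ has signature $(+,-,-)$, and its value on the vector $a$ is $\mathcal A>0$. By the reversed Cauchy–Schwarz inequality, its value on $\dot a$ is at most $\dot{\mathcal A}^2/4\mathcal A$. Eq. (3.1) then yields our basic estimate,

$$\ddot{\mathcal A}=Z\mathcal H\le\frac{F^2}{4\mathcal A}-\frac34 . \tag{3.3}$$

For $f=\mathcal A^{3/4}$, this reads

$$\ddot f\le-\tfrac9{16}f^{-1/3}. \tag{3.4}$$

Thus $f$ is strictly concave, and $F$ vanishes at most once on each solution.

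We must still prove that $F$ does vanish. Concavity is not enough, because a solution might end in a singularity while its area is still growing. Suppose that $F$ has no zero on some solution of the constraint. After a time reversal if necessary, $F<0$ on $[0,t_+)$, where $t_+$ is the end of the maximal interval of existence.

Since $\dot f>0$, Eq. (3.4) shows that $\dot f^2+\frac{27}{16}f^{2/3}$ does not increase. Hence $\mathcal A$ is bounded by a constant $\mathcal A_1$. Then $\ddot f$ is bounded above by a negative constant, and $\dot f>0$ forces $t_+<\infty$.

We claim that the $a_i$ remain in a compact subset of $(0,\infty)^3$. There are two cases.

If $\tau\le0$ on all of $[0,t_+)$, then $v\ge v(0)$. For $i,j,k$ distinct, $a_i=v/(a_ja_k)\ge v(0)/\mathcal A_1$. The upper bound follows from $a_i\le\mathcal A_1/a_j$.

Otherwise $\tau(t_1)=c>0$ for some $t_1$. Consider any instant at which $\tau>0$. Since $F<0$, some $p_i$ is negative. For any negative $p_i$ we have $p_j+p_k>\tau$, and so

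$$D=Q(p)=(p_j-p_k)^2+p_i^2+2|p_i|(p_j+p_k)\ge2|p_i|\tau>0 . \tag{3.5}$$

By (2.5), $\dot\tau>0$ whenever $\tau>0$. Therefore $\tau\ge c$ and $D>0$ on $[t_1,t_+)$.

We now use Heron's formula, in the two forms

$$\begin{aligned}D&=(a_1+a_2+a_3)(a_2+a_3-a_1)(a_3+a_1-a_2)(a_1+a_2-a_3)\\&=4a_i^2a_j^2-(a_i^2+a_j^2-a_k^2)^2 .\end{aligned} \tag{3.6}$$

Let $M$ and $m$ be the largest and the smallest scale factor. The first form shows that the $a_i$ satisfy the triangle inequalities, whence $M^2\le\mathcal A\le\mathcal A_1$. The second gives $D\le4M^2m^2$.

The non-negative $p_i$ add up to at least $\tau$. There are at most two negative ones, and each is bounded by (3.5). Consequently,

$$0>F=\sum_i\frac{p_i}{a_i}\ge\frac\tau M-\frac D{\tau m}\ge\frac\tau M-\frac{4M^2m}\tau .$$

Thus $m>c^2/(4\mathcal A_1^{3/2})$, and the claim holds in this case too.

It follows that $U$ and $D$ are bounded on the finite interval $[0,t_+)$. Then $\tau$ is bounded, by (2.5), and so is $2\sum p_i^2=D+\tau^2$. The solution stays in a compact subset of the phase space, which contradicts $t_+<\infty$.

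We conclude that *every vacuum type IX solution has exactly one instant $t_*$ at which $F=0$. At that instant $\mathcal A$ attains its maximum, and $\dot F\ge3/4$.*

## IV. Bianchi Type IX: Symplectic Structure of the Space of Solutions

By Sec. III, the space $\tilde\Gamma$ of diagonal solutions is in one-to-one correspondence with the surface $\Sigma=\{\mathcal H=0,\ F=0\}$. We will now determine this surface explicitly.

Let $\Pi\subset\mathbb R^3$ be the Euclidean plane of vectors whose components add up to zero, and put

$$q_i=a_i-\tfrac13(a_1+a_2+a_3). \tag{4.1}$$

Then $q\in\Pi$, and the condition $F=0$ says that $P\in\Pi$. On $\{F=0\}$ we have

$$\theta=P\cdot dq . \tag{4.2}$$

Fix $(q,P)\in\Pi\times\Pi\cong\mathbb R^4$. The scale factors with this $q$ form a half-line,

$$a_i=b_i+\varepsilon,\qquad b_i=q_i-\min_jq_j,\qquad \varepsilon>0 .$$

Let $h(\varepsilon)=\mathcal H(a,P)$ along it. Since $F=0$, Eq. (3.3) gives

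$$h'(\varepsilon)=Z\mathcal H\le-\tfrac34 . \tag{4.3}$$

The scalar constraint therefore has at most one root on the half-line. It has one exactly when $h(0^+)>0$, where the limit may be infinite.

To compute this limit, order the axes so that $b_1\ge b_2\ge b_3=0$. If $b_1>b_2$, then as $\varepsilon\to0$ we have $v\to0$ and

$$4vh\to(b_1P_1-b_2P_2)^2+(b_1^2-b_2^2)^2>0 .$$

So $h(0^+)=+\infty$ for every $P$.

If $b_1=b_2=b\ge0$, we substitute $P_1+P_2=-P_3$ in (2.3) and obtain

$$h=\frac{(P_1-P_2)^2}{4\varepsilon}+\frac{(2b+3\varepsilon)P_3^2}{4(b+\varepsilon)^2}-\varepsilon+\frac{\varepsilon^3}{4(b+\varepsilon)^2}. \tag{4.4}$$

The last two terms tend to zero, even when $b=0$. The sum of the first two has a positive or infinite limit unless $P_1=P_2$ and $P_3=0$, that is, unless $P=0$.

A root therefore exists if and only if $(q,P)$ lies outside the closed set

$$Y=\{(q,0):\ q=\lambda(1,1,-2),\ \lambda(1,-2,1)\ \text{or}\ \lambda(-2,1,1),\quad\lambda\ge0\}. \tag{4.5}$$

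By (4.3) and the implicit function theorem, the $a_i$ at this root are analytic functions of $(q,P)$. Thus $\Sigma$ is an analytic graph over $\mathbb R^4\setminus Y$.

It remains to check that $(q,P)$ depend analytically on the data at an arbitrary time. The diagonal constraint surface $\mathcal C=\{\mathcal H=0\}$ is an analytic manifold. Indeed, $\partial\mathcal H/\partial P=0$ implies $P=0$, and then $Z\mathcal H\neq0$ by (3.3).

The flow is analytic, and $F$ has a simple zero on each orbit. The time needed to reach $\Sigma$ is therefore an analytic function on $\mathcal C$. The projection $\mathcal C\to\Sigma$ along the flow is then an analytic surjective submersion, whose fibers are the solutions. The restriction of $\Omega$ to $\mathcal C$ is invariant under the flow and annihilates the flow direction. So it is the pull-back of its restriction to $\Sigma$, which is $dP\wedge dq$ by (4.2).

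Every step commutes with permutations of the axes. We have thus proved that *the values of $(q,P)$ at maximal area are analytic Dirac observables with canonical Poisson brackets, and they define symplectic identifications*

$$\tilde\Gamma=\mathbb R^4\setminus Y,\qquad\Gamma=(\mathbb R^4\setminus Y)/S_3 . \tag{4.6}$$

The second space is an orbifold. The Taub (rotationally symmetric) solutions and the time-symmetric solutions are all included.

## V. Bianchi Type IX: Global Properties of the Space of Solutions

We first write the observables of the full model without diagonalizing the data. Introduce the symmetric matrices

$$\mathbf a=g^{1/2},\qquad \mathbf P=\tfrac12(\mathbf a\pi+\pi\mathbf a).$$

They are analytic in $(g,\pi)$ and satisfy $\theta={\rm tr}(\mathbf P\,d\mathbf a)$. The $SO(3)$-invariant function ${\rm tr}\,\mathbf P$ equals $F$ on diagonal data. It therefore has a unique, simple zero on every solution.

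Let $\mathbf q$ be the traceless part of $\mathbf a$, and define

$$u_k={\rm tr}\Big(\frac{\mathbf q-i\mathbf P}{\sqrt2}\Big)^k\,\Big|_{t=t_*},\qquad k=2,3. \tag{5.1}$$

By the implicit function theorem, each $u_k$ is locally the restriction of a real-analytic function on the twelve-dimensional phase space. On diagonal data, $u_k=\sum_jz_j^k$ with $z_j=(q_j-iP_j)/\sqrt2$. In particular $\{u_2,u_3\}=0$.

Since $\sum z_j=0$, the $z_j$ are the roots of $x^3-u_2x/2-u_3/3$. It follows from (4.6) that *the two complex observables $(u_2,u_3)$ classify the vacuum type IX solutions, and every value in $\mathbb C^2$ occurs except $(6\lambda^2,-6\lambda^3)$ with $\lambda\ge0$.*

The Taub solutions are those fixed by a transposition of the axes. They are therefore the ones for which two $z_j$ coincide, or equivalently $u_2^3=6u_3^2$.

Let us now see why the method used for the soluble models fails. The space $\mathbb R^4\setminus Y$ is the product of a half-line and a three-sphere with three points removed. It has the homotopy type of two two-spheres joined at a point, so

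$$\pi_1(\tilde\Gamma)=0,\qquad H_2(\tilde\Gamma)=\mathbb Z^2,\qquad H_k(\tilde\Gamma)=0\quad(k>2). \tag{5.2}$$

A four-dimensional cotangent bundle is homotopy equivalent to a surface, and $H_2$ of a connected surface has rank at most one. So $\tilde\Gamma$ *is not homeomorphic to any cotangent bundle.*

Suppose next that a Lie group $L$ acts transitively on $\tilde\Gamma$. We may take $L$ connected. The stabilizer $L'$ of a point is then connected, because $\tilde\Gamma$ is simply connected. Choose a maximal compact subgroup $N'\subset L'$, and a maximal compact subgroup $N\subset L$ that contains it.

The inclusion of a maximal compact subgroup in a connected Lie group is a homotopy equivalence [16]. The homotopy sequences of the two fibrations and Whitehead's theorem then show that $N/N'\to L/L'=\tilde\Gamma$ is a homotopy equivalence. But $N/N'$ is a closed simply connected manifold, so its highest non-zero homology group is $\mathbb Z$. This contradicts (5.2). Hence *no Lie group acts transitively on $\tilde\Gamma$*, and there is no canonical group in the sense of Ref. [4].

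Finally, one might discard the rotationally symmetric solutions, as in Ref. [3]. Every point of $Y$ has two equal $z_j$. The remaining part of $\Gamma$ is therefore the whole space of unordered triples of distinct complex numbers with zero sum. Its fundamental group is the braid group $B_3$, which has a non-trivial center with quotient $PSL(2,\mathbb Z)$ [17]. In particular, $B_3$ has no abelian subgroup of finite index. A surface group with non-trivial center always has such a subgroup. So *the space of non-Taub solutions is not a cotangent bundle either.* This completes the proof of (B).

## VI. The Other Class A Models

In the remaining types the volume is a global clock. For related descriptions of their phase spaces, see Refs. [14,18].

Eq. (2.2) gives $R=0$ in type I and $R=-g_{33}^2/2v^2$ in type II. For VI$_0$, VII$_0$ and VIII, the quantity $-D=-2v^2R$ equals, respectively,

$$(a_1^2+a_2^2)^2,\qquad(a_1^2-a_2^2)^2,\qquad(a_1^2-a_2^2)^2+a_3^4+2a_3^2(a_1^2+a_2^2).$$

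Thus $R\le0$. Equality holds only in type I and in type VII$_0$ with $a_1=a_2$, and those metrics are flat.

The scalar constraint and the Raychaudhuri equation read

$$K_{IJ}K^{IJ}=K^2+R\le K^2,\qquad\dot K=-K_{IJ}K^{IJ},\qquad K=\dot v/v .$$

If $K$ vanishes at some instant, then $K_{IJ}=0$ and $R=0$, and the solution is static and flat. On every other solution $K$ has a fixed sign, which we take to be positive.

With $\ln v$ as time, these equations give

$$\Big|\frac{dg}{d\ln v}\Big|_g\le2,\qquad\Big|\frac{d\ln K}{d\ln v}\Big|\le1 .$$

On a bounded interval of $\ln v$ the solution therefore stays in a compact set, on which $K$ is bounded away from zero. Hence $\ln v$ ranges over all of $\mathbb R$, and each expanding solution crosses $v=1$ exactly once, transversally.

Let $X$ be the space of metrics of unit determinant, and let $\sigma$ be the traceless part of $\pi$. At $v=1$, the form $\theta$ is the canonical form of $T^*X$, and the scalar constraint fixes

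$$\tau=-\sqrt{6(\sigma^{IJ}\sigma_{IJ}-R)} .$$

The space of expanding solutions is thus $T^*X$ with the points $\sigma=0$, $R=0$ removed. The vector constraints do not involve $\tau$, and we now impose them.

In type I they are empty. The matrix logarithm identifies $X$ with $\mathbb R^5$, and the removed set is the zero section.

In type II, Inn $\cong\mathbb R^2$ shifts the first two basis vectors by multiples of the third. Each orbit contains exactly one metric with $g_{13}=g_{23}=0$. These block-diagonal metrics of unit determinant form an $\mathbb R^3$ in logarithmic coordinates, so $X\cong\mathbb R^2\times\mathbb R^3$. The vector constraints are the momenta of the first factor, and the reduced space is $T^*\mathbb R^3$.

In types VI$_0$, VII$_0$ and VIII we pass to diagonal data, as in Sec. II. The canonical coordinates at $v=1$ are $\ln a_i$ and $p_i-\tau/3$, and both range over $\Pi$. We call them $q$ and $P$. The only points removed are those with $P=0$ and $q_1=q_2$ in type VII$_0$.

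All these coordinates depend analytically on the data, by the argument of Sec. IV. This completes the proof of (A). For types I and II, the rotationally symmetric solutions are now ordinary interior points.

## VII. Class A Models: Quantization

We choose orthonormal components of $q$ and $P$. The elementary variables are $1$, $q_j$ and $P_j$, with $j=1,\dots,d$. They separate the points of $\tilde\Gamma$ and close under Poisson brackets. The finite group $G$ will be imposed as a condition on the states.

When $Y$ is not empty, the flows of these variables are incomplete. In type IX, Sec. V shows that this cannot be cured by any other finite-dimensional Lie algebra acting transitively. We will see that a holomorphic representation is insensitive to this incompleteness.

Put $z=(q-iP)/\sqrt2\in\mathbb C^d$. Let $\mathcal F$ be the space of holomorphic functions on $\tilde\Gamma$ with finite norm

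$$\|\psi\|^2=\int_{\tilde\Gamma}|\psi|^2d\mu,\qquad d\mu=e^{-|z|^2/\hbar}\,\frac{d^dq\,d^dP}{(2\pi\hbar)^d}. \tag{7.1}$$

Bochner's tube theorem states that a function holomorphic on $\mathbb R^d+iB$, with $B$ open and connected, extends holomorphically to the tube over the convex hull of $B$ [19].

In every row of the table, $Y\subset\{P=0\}$ and $d\ge2$. We may therefore take $B=\mathbb R^d\setminus\{0\}$, which is connected and has convex hull $\mathbb R^d$. Every holomorphic function on $\tilde\Gamma$ thus extends uniquely to an entire function. Since $Y$ has measure zero, $\mathcal F$ is exactly the Bargmann space [20]. No boundary condition has to be chosen at $Y$.

On this space the operators

$$\hat q_j=\frac1{\sqrt2}\Big(z_j+\hbar\frac\partial{\partial z_j}\Big),\qquad\hat P_j=\frac i{\sqrt2}\Big(z_j-\hbar\frac\partial{\partial z_j}\Big) \tag{7.2}$$

are essentially self-adjoint on the polynomials and satisfy $[\hat q_j,\hat P_k]=i\hbar\delta_{jk}$. For $\xi=(\alpha,\beta)\in\mathbb R^{2d}$, the unitary operators $\hat W_\xi=\exp i(\alpha\cdot\hat q+\beta\cdot\hat P)$ form the irreducible Weyl system [20].

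The physical Hilbert space of the full model is the subspace $\mathcal F^G$ of $G$-invariant functions. In type IX, its elements are the entire functions of the two observables $u_2,u_3$ that have finite norm.

The Dirac observables of the full model must also be $G$-invariant. We take the linear span of the functions $w_\xi$, represented by the operators $\hat w_\xi$:

$$w_\xi=\frac1{|G|}\sum_{\gamma\in G}\exp i\,(\gamma\alpha\cdot q+\gamma\beta\cdot P),\qquad\hat w_\xi=\frac1{|G|}\sum_{\gamma\in G}\hat W_{\gamma\xi}. \tag{7.3}$$

This span is closed under products, complex conjugation and Poisson brackets. It separates the points of $\Gamma$, because $\xi\mapsto w_\xi$ is the Fourier transform of the uniform measure on a $G$-orbit.

The operators $\hat w_\xi$ are bounded, span a $*$-algebra, and satisfy $\hat w_\xi^\dagger=\hat w_{-\xi}$. Every real observable in the span is therefore represented by a self-adjoint operator. The Weyl relations show that commutators equal $i\hbar$ times Poisson brackets, up to terms of order $\hbar^3$.

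Let $E$ be the orthogonal projection of $\mathcal F$ onto $\mathcal F^G$. On $\mathcal F^G$ we have $\hat w_\xi=E\hat W_\xi E$. The span of the $\hat W_\xi$ is weakly dense in the bounded operators on $\mathcal F$. The span of the $\hat w_\xi$ is then weakly dense in the bounded operators on $\mathcal F^G$. Hence *the representation of the Dirac observables on $\mathcal F^G$ is irreducible.*

The reality conditions also fix the inner product. Consider any inner product on the invariant polynomials for which multiplication by an invariant polynomial $\phi(z)$ has the adjoint $\bar\phi(\hbar\partial)$, as the $*$-relations require. If $\phi$ is homogeneous of positive degree, then $\langle1,\phi\rangle=\langle\bar\phi(\hbar\partial)1,1\rangle=0$. For general invariant polynomials it follows that

$$\langle\phi,\psi\rangle=\langle1,\bar\phi(\hbar\partial)\psi\rangle=\langle1,1\rangle\,\big(\bar\phi(\hbar\partial)\psi\big)(0).$$

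This is the inner product of (7.1), up to a constant.

Let us finally consider two geometric observables of type IX, the maximal area $\mathcal A_{\max}$ and the maximal volume $v_{\max}=\sup_tv$. If $O$ is either of them, we define $\hat O$ by the Berezin–Toeplitz rule [21], through the quadratic form

$$\langle\psi,\hat O\psi\rangle=\int_{\tilde\Gamma}O\,|\psi|^2d\mu,\qquad\psi\in\mathcal F^G, \tag{7.4}$$

on the domain where the integral is finite. Applied to linear functions on $\mathcal F$, this rule reproduces (7.2).

We first check that the form is densely defined. On the sphere $|z|=1$, the value $h(1)$ is bounded, so by (4.3) the root $\varepsilon$ is bounded. Since $\mathcal H(\lambda a,\lambda P)=\lambda\mathcal H(a,P)$, we get $\mathcal A_{\max}\le C|z|^2$ for some constant $C$. The inequality of arithmetic and geometric means gives

$$v_{\max}\le(\mathcal A_{\max}/3)^{3/2}. \tag{7.5}$$

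The domain of (7.4) therefore contains the invariant polynomials. The form is closed, by Fatou's lemma, and strictly positive. It defines a positive self-adjoint operator with trivial kernel.

We next show that the set $\{O\le\ell\}$ has finite Liouville volume for each $\ell>0$. By (7.5) and the bound $v(t_*)\le v_{\max}$, it suffices to treat $\{v(t_*)\le\ell\}$.

Work in the sector $b_1\ge b_2\ge b_3=0$, where $\theta=P_1db_1+P_2db_2$. For given $b$, let $a$ be the point of the half-line of Sec. IV at which $v=\ell$. By (4.3), the condition $v(t_*)\le\ell$ is equivalent to $Q(p)\le D$ at that point. On $\Pi$ we have

$$Q(p)=(a_1+a_3)^2P_1^2+(a_2+a_3)^2P_2^2+2\big[a_3(a_1+a_2+a_3)-a_1a_2\big]P_1P_2 .$$

This form is positive definite, with determinant $4\ell(a_1+a_2+a_3)$. The allowed momenta have zero area if $D\le0$. If $D>0$, they fill an ellipse of area

$$\frac{\pi D}{2\sqrt{\ell(a_1+a_2+a_3)}} . \tag{7.6}$$

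In the latter case the triangle inequality gives $a_1<2a_2$ and

$$b_1-b_2<a_3<2\ell/a_1^2\le2\ell/b_1^2 .$$

These conditions confine $(b_1,b_2)$ to a region of finite area. On that region (7.6) is bounded, because $a_1\ge\ell^{1/3}$ and $D\le4a_1^2a_3^2<16\ell^2/a_1^2$. The Liouville volume is thus finite.

Let $\hat\chi_\ell$ be the Toeplitz operator on $\mathcal F$ of the characteristic function of $\{O\le\ell\}$. The reproducing kernel of $\mathcal F$ equals $e^{|z|^2/\hbar}$ on the diagonal. The trace of this positive operator is therefore the Liouville volume of the set divided by $(2\pi\hbar)^2$, and so $\hat\chi_\ell$ is compact. Moreover,

$$\|\psi\|^2\le\langle\psi,\hat\chi_\ell\psi\rangle+\ell^{-1}\langle\psi,\hat O\psi\rangle .$$

Take a sequence that tends weakly to zero and on which the form (7.4) is bounded. The first term on the right tends to zero along it, and $\ell$ is arbitrary. The sequence thus tends to zero in norm, which shows that $\hat O$ has compact resolvent.

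We conclude that *the maximal volume and the maximal area of the Mixmaster universe have purely discrete spectra, with finite multiplicities and a strictly positive lowest eigenvalue.* This completes the proof of (C).

Major and Smolin conjectured discreteness for a maximal volume operator defined in their own representation [10]. The result above is its counterpart in the present one, and does not settle the conjecture for their operator.

## VIII. Conclusions

We have extended the reduction and quantization of Ref. [3] from types I and II to every full vacuum model of class A, including the rotationally symmetric solutions. The general solution was not needed. In type IX its role is taken by the estimate (3.3), which yields both a unique transversal instant on each solution and a unique root of the scalar constraint on each admissible half-line.

The Mixmaster model therefore has a complete set of global, real-analytic, canonical Dirac observables, and its reduced phase space is $(\mathbb R^4\setminus Y)/S_3$. The topology created by the three rays rules out a cotangent bundle structure and a transitive canonical group on the space of diagonal solutions. It has no effect on the holomorphic representation.

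These results are compatible with the chaotic behavior of the model. Evaluating our observables from data at an arbitrary time requires integrating the equations of motion up to $t_*$. We do not claim that they have a closed form, or that they extend to the singularity.

As in any reduced phase space quantization, choices have been made, namely the complex structure and the ordering rule (7.4). We have not shown that the resulting theory is equivalent to a Wheeler–DeWitt quantization such as that of Ref. [9]. That comparison remains open.
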